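\documentclass{amsart}
\usepackage{amssymb}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\Sph{\mathbb{S}}
\def\Aff{\mathbb{A}}
\def\one{\mathbf{1}}
\def\Cscr{\mathcal{C}}
\def\Dscr{\mathcal{D}}
\def\Escr{\mathcal{E}}
\def\Kscr{\mathcal{K}}
\def\Tscr{\mathcal{T}}
\def\TT{\mathsf{T}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\Ho{\operatorname{Ho}}
\def\Hom{\operatorname{Hom}}
\def\iHom{\operatorname{\underline{Hom}}}
\def\Ext{\operatorname{Ext}}
\def\map{\operatorname{map}}
\def\Fun{\operatorname{Fun}}
\def\Perf{\operatorname{Perf}}
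\def\Mod{\operatorname{Mod}}
\def\Spec{\operatorname{Spec}}
\def\Sch{\operatorname{Sch}}
\def\SH{\operatorname{SH}}
\def\DM{\operatorname{DM}}
\def\pd{\operatorname{pd}}
\def\id{\operatorname{id}}
\def\coker{\operatorname{coker}}
\DeclareMathOperator*{\colim}{colim}

\title{A six functor formalism without a model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Six functor formalism, triangulated category, model, enhancement}
\subjclass[2020]{14F42, 18G80, 18N60, 55P43}

\begin{document}
\begin{abstract}
Over an arbitrary field we construct a rational six functor formalism, in the triangulated sense of Ayoub and Cisinski--D\'eglise, which does not come from stable $\infty$-categories. It satisfies Verdier duality and contains the constructible Voevodsky motives, but none of its non-zero categories has a model. We also give a compactly generated six functor formalism without symmetric monoidal model, and a six functor formalism with two inequivalent symmetric monoidal models.
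\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
Grothendieck's six operations have been axiomatized in two languages. In the first one, due to Voevodsky, Ayoub \cite{Ay} and Cisinski--D\'eglise \cite{CD}, one attaches to each scheme $X$ a tensor triangulated category $\TT(X)$ and imposes a short list of axioms on the pullback functors. These axioms are recalled in \S\ref{sec:axioms}, and they define what we call a \emph{six functor formalism}. In the second language \cite{DG,LZ,Ma} one works with stable $\infty$-categories instead.

Taking homotopy categories leads from the second language to the first. The known methods for constructing the six operations $\infty$-categorically \cite{CKN,LZ,Ma} do not provide a way back, since their input is already a coherent diagram of symmetric monoidal $\infty$-categories and pullback functors. We call such a diagram lifting $\TT$ a \emph{symmetric monoidal model}, and simply a \emph{model} if the tensor products are disregarded. The standard formalisms all have one. As far as we know, the literature does not decide whether this is a consequence of the axioms. We show that it is not, even if one asks only for a model of a single category $\TT(X)$.

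Let $F$ be any field. Schemes are separated and of finite type over $F$.

\begin{theorem}[see \S\ref{sec:proofA}]\label{thm:A}
There exists a $\QQ$-linear six functor formalism $\TT$ such that, for every non-empty scheme $X$, the triangulated category $\TT(X)$ is not the homotopy category of a stable $\infty$-category. It satisfies Verdier duality, and it receives a fully faithful morphism from the constructible rational motives $\DM_c$ which commutes with the six operations.
\end{theorem}

In particular none of these categories has a DG-enhancement. Like categories of constructible sheaves, they do not have infinite sums. If one insists on compactly generated categories then the two languages still differ, because of the tensor product.\footnote{We do not decide whether a compactly generated formalism always has a model when the tensor product is disregarded.}

\begin{theorem}[see \S\ref{sec:proofB}]\label{thm:B}
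Let $p$ be an odd prime which is invertible in $F$ and let $n\ge 3$. Modules over the Moore spectrum $\Sph/p^{n+2}$ in the motivic stable homotopy categories $\SH(X)$ form a six functor formalism with compactly generated values. It has an $E_n$-monoidal model but no symmetric monoidal model.
\end{theorem}

Symmetric monoidal models are not unique either, see Proposition \ref{prop:C}.

Individual triangulated categories without models were found by Muro, Schwede and Strickland \cite{MSS} and, over a field, by Rizzardo and Van den Bergh \cite{RV}. For recent work on existence and uniqueness see \cite{RSV,Zh}. These examples do not come with a tensor product, and one does not know how to form sheaves with values in them. We now describe how we get around this in Theorem \ref{thm:A}.

\subsection{Coefficients and colimits}
We use two ways of producing new formalisms. First, if $\Cscr$ is a rigid symmetric monoidal $\QQ$-linear stable $\infty$-category then $X\mapsto\Ho(\DM_c(X)\otimes\Cscr)$ is a six functor formalism (Proposition \ref{prop:coefficients}). It has a model by construction. Second, a filtered colimit of six functor formalisms, along morphisms which commute with the operations, is again a six functor formalism (Proposition \ref{prop:colimit}).

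The second construction needs only a pseudofunctor as input, whereas a colimit of models needs a fully coherent diagram. There are in general obstructions against making a diagram coherent \cite{DKS}. So we look for a directed system of coefficient categories which is coherent up to a finite level and no further. The tensor structure can be added afterwards, since every DG-category embeds functorially in a rigid one (\S\ref{sec:rigid}).

\subsection{Gluing}
Let $G$ be an abelian torsion group and let $P=(P_3\to P_2\to P_1\to P_0)$ be the beginning of a free resolution of the trivial $\QQ G$-module $\QQ$. Over a finite subgroup $H\subset G$ the augmentation $P\to\QQ$ has a section, and the space of sections is $2$-connected. A section gives a diagram of complexes of $\QQ H$-modules
\begin{equation}\label{eq:introdiagram}
P_{\le 0}\to P_{\le 1}\to P_{\le 2}\to P\leftarrow\QQ .
\end{equation}
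We view \eqref{eq:introdiagram} as a module over a category with five objects and use it to glue on a sixth object. The resulting DG-categories form a system, indexed by $H$, which is just coherent enough for Proposition \ref{prop:colimit}.

The technique of gluing along a partially coherent datum, and of extracting a fully coherent one from a hypothetical model, is due to \cite{RV}, where the underlying idea is attributed to Bondal and Orlov. The datum in \cite{RV} is an $A_n$-functor. Ours is locally fully coherent, and this is what allows us to form sheaves.

\subsection{The counterexample}
The formalism $\TT$ is the colimit over all $H$. A model for any non-zero $\TT(X)$ would produce a diagram like \eqref{eq:introdiagram} which is equivariant for the whole group $G$. This forces $\QQ$ to have projective dimension at most $3$ over $\QQ G$ (Proposition \ref{prop:obstruction}). That is false as soon as $G$ has at least $\aleph_3$ elements (Lemma \ref{lem:pd}). We have not tried to minimize this cardinal.

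\section{Notation and conventions}
We use the language of \cite{HA}. The homotopy category of an $\infty$-category $\Cscr$ is $\Ho\Cscr$. If $\Cscr$ is stable then $\map(a,b)$ denotes the mapping spectrum. A \emph{model} of a triangulated category $\Tscr$ is a stable $\infty$-category $\Cscr$ with an exact equivalence $\Ho\Cscr\simeq\Tscr$. No linearity is required. Complexes are graded homologically, and we put $\Tscr_m(a,b)=\Tscr(\Sigma^ma,b)$.

Tensor triangulated categories are symmetric monoidal. Together with exact symmetric monoidal functors and their isomorphisms they form a $(2,1)$-category, that is, an $\infty$-category with $1$-truncated mapping spaces. A functor into a $(2,1)$-category is the same as a pseudofunctor. For $n\ge 3$ an $E_n$-monoidal structure on an ordinary category is the same as a symmetric monoidal structure \cite[\S5.1.1]{HA}.

Let $k$ be a field. By a \emph{$k$-linear category} we mean a small, idempotent complete, $k$-linear stable $\infty$-category. Functors between these are exact and $k$-linear. An adjoint of such a functor is again of this kind. The tensor product $\Dscr\otimes\Cscr$ of two $k$-linear categories is generated, as a thick subcategory, by objects $d\boxtimes c$, and
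\begin{equation}\label{eq:kunneth}
\map(d\boxtimes c,d'\boxtimes c')=\map(d,d')\otimes_k\map(c,c').
\end{equation}
The tensor product acts on functors and on natural transformations, so it preserves adjunctions. A symmetric monoidal $k$-linear category is \emph{rigid} if all its objects are dualizable.

\section{Preliminaries on six functor formalisms}
\subsection{The axioms}\label{sec:axioms}
Let $\Sch$ be the category of separated schemes of finite type over $F$.

\begin{definition}\label{def:formalism}
A \emph{six functor formalism} is a pseudofunctor $X\mapsto\TT(X)$, $f\mapsto f^*$ from $\Sch^{\mathrm{op}}$ to tensor triangulated categories with the following properties.
\begin{enumerate}
\item[F1] We have $\TT(\emptyset)=0$. Each $\TT(X)$ has internal Homs $\iHom$. Each $f^*$ has a right adjoint $f_*$, and if $f$ is proper then $f_*$ has a right adjoint $f^!$.
\item[F2] If $f$ is smooth then $f^*$ has a left adjoint $f_\sharp$. The projection map $f_\sharp(M\otimes f^*N)\to f_\sharp M\otimes N$ is invertible, and so is the map $f'_\sharp g'^*\to g^*f_\sharp$ for every base change $f'$ of $f$ along a morphism $g$.
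\item[F3] If $i$ is a closed immersion with open complement $j$ then $i_*$ is fully faithful and the pair $(i^*,j^*)$ is conservative.
\item[F4] Pullback along $\Aff^1_X\to X$ is fully faithful.
\item[F5] If $f$ is smooth and $s$ is a section of $f$ then $f_\sharp s_*$ is an equivalence.
\end{enumerate}
\end{definition}

These are the axioms of a motivic triangulated category \cite[Definition 2.4.45]{CD}, or of a closed symmetric monoidal stable homotopy $2$-functor \cite[\S1.4, \S2.3]{Ay}. We do not ask for infinite sums. If $f=\bar fj$ with $j$ an open immersion and $\bar f$ proper then one puts $f_!=\bar f_*j_\sharp$ and $f^!=j^*\bar f^!$. The usual base change, projection and purity theorems follow \cite[Theorem 2.4.50]{CD}. Let $\omega_X=a^!\one$, where $a:X\to\Spec F$ is the structure map. We say that $\TT$ satisfies \emph{Verdier duality} if $M\to\iHom(\iHom(M,\omega_X),\omega_X)$ is always invertible.

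A \emph{morphism} of formalisms is a pseudonatural transformation by exact symmetric monoidal functors. We say that it \emph{commutes with the operations} if its comparison maps for $f_*$, for $f_\sharp$ ($f$ smooth), for $f^!$ ($f$ proper) and for $\iHom$ are invertible. It then commutes with all $f_!$ and $f^!$.

\subsection{Models}
\begin{definition}
A \emph{model} of a six functor formalism $\TT$ is a functor $\Dscr$ from $\Sch^{\mathrm{op}}$ to stable $\infty$-categories, with an equivalence $\Ho\Dscr\simeq\TT$ of pseudofunctors to triangulated categories. It is a \emph{symmetric monoidal model} if $\Dscr$ takes values in symmetric monoidal stable $\infty$-categories with biexact tensor product, and the equivalence is symmetric monoidal. For $n\ge3$ we define \emph{$E_n$-monoidal models} in the same way.
\end{definition}

An exact functor between stable $\infty$-categories has an adjoint as soon as it has one on homotopy categories. So the adjoints in F1 and F2 exist in any model. We need a reformulation of F3.

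\begin{lemma}\label{lem:localization}
Let $\Dscr$ be a functor from $\Sch^{\mathrm{op}}$ to stable $\infty$-categories such that $\Ho\Dscr$ satisfies F1 and F2. Let $i,j$ be as in F3 and assume that $i_*$ is fully faithful. Let $L$ be the cofibre of the counit $j_\sharp j^*\to\id$. Then $(i^*,j^*)$ is conservative if and only if the unit $L\to i_*i^*L$ is invertible.
\end{lemma}
\begin{proof}
Base change gives $j^*j_\sharp=\id$ and $i^*j_\sharp=0$. Hence $j^*L=0$, $i^*L=i^*$ and, by adjunction, $j^*i_*=0$. So the unit becomes invertible after applying $i^*$ or $j^*$, which proves one implication. Conversely, if the unit is invertible and $i^*M=0$, $j^*M=0$, then $M=LM=i_*i^*M=0$.
\end{proof}

\subsection{Examples}\label{sec:examples}
We use the following known formalisms.
\begin{enumerate}
\item The motivic stable homotopy categories form a six functor formalism \cite{Ay,CD}. It has a symmetric monoidal model $\SH$ with values in compactly generated $\infty$-categories. The functors $f^*$ preserve compact objects, so the $f_*$ preserve colimits. See \cite{Ro} and \cite[Appendix C]{Ho}.
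\item Constructible rational motives form a six functor formalism with Verdier duality \cite[Theorems 15.2.1, 15.2.4]{CD}. They are the compact objects in a direct factor of $\SH_\QQ$ \cite[Theorem 16.2.13]{CD}, so they have a symmetric monoidal model $\DM_c$ with values in $\QQ$-linear categories. If $x$ is the spectrum of a field then in $\DM_c(x)$ we have
\begin{equation}\label{eq:unit}
\map(\one,\one)=\QQ,
\end{equation}
as this computes the weight zero part of rational $K$-theory \cite[Corollary 14.2.14]{CD}.
\item For $F=\CC$ the bounded complexes of $\FF_p$-sheaves on $X(\CC)$ with algebraically constructible cohomology form a six functor formalism. It has a symmetric monoidal model with values in $\FF_p$-linear categories, whose value on the point is $\Perf\FF_p$.
\end{enumerate}

\section{Constructing six functor formalisms}
\subsection{Change of coefficients}
\begin{proposition}\label{prop:coefficients}
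Let $\Dscr$ be a symmetric monoidal model of a six functor formalism, with values in $k$-linear categories. Let $\Cscr$ be a rigid $k$-linear category.
\begin{enumerate}
\item $X\mapsto\Ho(\Dscr(X)\otimes\Cscr)$ is a six functor formalism. It satisfies Verdier duality if $\Ho\Dscr$ does.
\item A symmetric monoidal functor $\Cscr\to\Cscr'$ between rigid $k$-linear categories induces a morphism of formalisms which commutes with the operations.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $-\otimes\Cscr$ preserves adjunctions, the functors $f_*\otimes\id$, $f_\sharp\otimes\id$ and $f^!\otimes\id$ are the required adjoints. Tensoring with $d\boxtimes c$ has the right adjoint $\iHom(d,-)\otimes(c^\vee\otimes-)$, so that
\begin{equation}\label{eq:ihom}
\iHom(d\boxtimes c,d'\boxtimes c')=\iHom(d,d')\boxtimes(c^\vee\otimes c').
\end{equation}
For fixed $N$, the objects $M$ for which $\map(M\otimes-,N)$ is representable form a thick subcategory. Hence all internal Homs exist and F1 holds. Axiom F5 holds because $-\otimes\Cscr$ preserves equivalences.

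By Lemma \ref{lem:localization}, each of the axioms F2--F4 says that certain natural transformations are invertible. These are transformations between functors which are exact in each variable. The same is true of Verdier duality and of statement (2). So it suffices to evaluate on the generators $d\boxtimes c$. For F2--F4 we obtain the corresponding map for $\Dscr$, tensored with an identity. For Verdier duality we have $a^!\one=\omega_X\boxtimes\one$, and by \eqref{eq:ihom} we obtain the product of the biduality maps of $d$ and $c$. In (2) the comparison maps for $f_*,f_\sharp,f^!$ are identities on generators. The one for $\iHom$ is invertible by \eqref{eq:ihom}, since monoidal functors preserve duals.
\end{proof}

\subsection{Filtered colimits}
Let $I$ be a directed poset and let $H\mapsto\Tscr_H$ be a pseudofunctor from $I$ to categories. Recall that an object of $\colim_H\Tscr_H$ is an object of some $\Tscr_H$, and that the Hom-sets are the colimits of the Hom-sets. In particular a filtered colimit of fully faithful functors is fully faithful.

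\begin{proposition}\label{prop:colimit}
Let $H\mapsto\TT_H$ be a pseudofunctor from $I$ to six functor formalisms, whose transition morphisms commute with the operations. Then $\TT(X)=\colim_H\TT_H(X)$ is a six functor formalism, and the morphisms $\TT_H\to\TT$ commute with the operations. If all $\TT_H$ satisfy Verdier duality then so does $\TT$.
\end{proposition}
\begin{proof}
The shifts, tensor products and pullbacks pass to the colimit together with their constraints. Call a triangle in $\TT(X)$ distinguished if it is isomorphic to the image of a distinguished triangle in some $\TT_H(X)$. The hypothesis of each of Verdier's axioms involves finitely many objects, morphisms and equations, so it can be realized in one $\TT_H(X)$. Hence $\TT(X)$ is tensor triangulated.

By assumption the comparison maps make the functors $f_*$ on the $\TT_H$ pseudonatural in $H$. By the definition of these maps, the units and counits are compatible with this structure. So the adjunction $(f^*,f_*)$ passes to the colimit, compatibly with $\TT_H\to\TT$. The same applies to $(f_\sharp,f^*)$ and $(f_*,f^!)$. For $M\in\TT_H(X)$ it applies to $(M\otimes-,\iHom(M,-))$ after replacing $I$ by the cofinal subset $\{H'\ge H\}$. This gives F1 and the compatibility with the operations.

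Every object of $\TT(X)$ comes from some $\TT_H(X)$. Hence the invertibility statements in F2--F4 and Verdier duality are inherited from the $\TT_H$. A colimit of equivalences is an equivalence, which gives F5. Finally let $M\in\TT_H(X)$ and assume that $i^*M$ and $j^*M$ vanish in the colimit. Then they vanish at some stage $H'\ge H$, and so does $M$. Thus $(i^*,j^*)$ is conservative.
\end{proof}

\section{Rigid categories from DG-categories}\label{sec:rigid}
Let $\fa$ be a small DG-category over $k$. We define a symmetric monoidal DG-category $\fa^\otimes$. It is the linear version of the free compact closed category of Kelly and Laplaza \cite{KL}, with all traces set equal to zero.

An object of $\fa^\otimes$ is a pair $(A,B)$ of finite sequences of objects of $\fa$. We put
\[
\fa^\otimes((A,B),(A',B'))=\bigoplus_{\varphi}\ \bigotimes_{t\in A\sqcup B'}\fa(t,\varphi(t)),
\]
where $\varphi$ runs through the bijections from the entries of $A\sqcup B'$ to the entries of $A'\sqcup B$. We picture a pure tensor as a collection of arrows $t\to\varphi(t)$, labelled by morphisms of $\fa$. Given pure tensors $(A,B)\to(A',B')\to(A'',B'')$, each entry of $A'\sqcup B'$ is the target of exactly one arrow and the source of exactly one arrow. So the arrows join up to paths and cycles. If there is a cycle then the composition is zero. Otherwise we compose the labels along each path, using the Koszul sign rule. This is associative: both triple compositions are zero if the total picture contains a cycle, and otherwise both are given by composing along its paths.

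The tensor product is concatenation of sequences and disjoint union of pictures. The symmetries are pictures labelled by identities. So are the evaluation and coevaluation maps which make $(B,A)$ dual to $(A,B)$. The triangle identities hold since no cycles occur in them.

Let $\Cscr(\fa)=\Perf(\fa^\otimes)$ be the $k$-linear category of perfect right modules, with the Day convolution product.

\begin{lemma}\label{lem:rigid}
$\Cscr(-)$ is a functor from DG-categories to rigid $k$-linear categories. We have $\map(\one,\one)=k$ in $\Cscr(\fa)$, and there is a natural fully faithful functor $\Perf\fa\to\Cscr(\fa)$. If $\fa\to\fa'$ is bijective on objects and a quasi-isomorphism on Hom-complexes then $\Cscr(\fa)\to\Cscr(\fa')$ is an equivalence.
\end{lemma}
\begin{proof}
The construction of $\fa^\otimes$ is strictly functorial. The dualizable objects of $\Cscr(\fa)$ form a thick subcategory which contains $\fa^\otimes$, so $\Cscr(\fa)$ is rigid. The unit $(\emptyset,\emptyset)$ has endomorphism complex $k$, and $a\mapsto((a),\emptyset)$ is a fully faithful DG-functor $\fa\to\fa^\otimes$. The last claim follows from the K\"unneth formula.
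\end{proof}

\section{Large abelian groups}
\subsection{Projective dimension}
For a group $G$ let $B(G)$ be the standard free resolution of the trivial $\QQ G$-module $\QQ$. Thus $B_m(G)=\QQ[G^{m+1}]$ with the diagonal action. The following lemma is classical. We include a proof, which uses the method of Osofsky \cite{Os}.

\begin{lemma}\label{lem:pd}
If $G$ is an abelian group with $|G|\ge\aleph_n$ then $\pd_{\QQ G}\QQ>n$.
\end{lemma}
\begin{proof}
If $G$ is infinite then a free module has no non-zero invariants, so $\QQ$ is not projective. This is the case $n=0$. Let $n\ge1$ and assume $\pd_{\QQ G}\QQ\le n$.

A map $d$ between projective modules has projective cokernel if and only if $dhd=d$ for some module map $h$. So there is a $\QQ G$-linear map $h:B_n(G)\to B_{n+1}(G)$ with $dhd=d$. Choose a subgroup $H\subset G$ of cardinality $\aleph_{n-1}$ with $h(B_n(H))\subset B_{n+1}(H)$. To find it, start with any subgroup of this cardinality, adjoin the group elements which occur in the values of $h$ on its tuples, and repeat this countably many times.

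Let $B'\subset B(G)$ be the subcomplex spanned by the tuples whose entries lie in a single coset of $H$. It is the $\QQ G$-span of $B(H)$, so it is preserved by $h$. It is isomorphic to $\QQ G\otimes_{\QQ H}B(H)$, so it resolves $\QQ[G/H]$. The quotient $\bar B=B(G)/B'$ consists of free modules and $\bar B_0=0$. Its only homology is
\[
H_1(\bar B)=N:=\ker(\QQ[G/H]\to\QQ),
\]
which is non-zero since $H\neq G$. Hence $\coker(\bar B_{n+1}\to\bar B_n)$ is an $(n-1)$-st syzygy of $N$. It is projective because $h$ descends to $\bar B$. So $\pd_{\QQ G}N\le n-1$, and therefore $\pd_{\QQ H}N\le n-1$. But $H$ acts trivially on $N$. We obtain $\pd_{\QQ H}\QQ\le n-1$, which contradicts the induction hypothesis.
\end{proof}

\subsection{Sections over finite subgroups}\label{sec:sections}
From here until the end of \S\ref{sec:nomodel} we fix an integer $n\ge3$ and an elementary abelian $2$-group $G$ of cardinality $\aleph_n$. For Theorem \ref{thm:A} one may take $n=3$. Let $P$ be the subcomplex of $B(G)$ given by the terms of degree at most $n$, and let $\varepsilon:P\to\QQ$ be its augmentation. Let $I$ be the directed poset of finite subgroups of $G$.

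Write $C(\Delta^m)$ for the complex of normalized rational chains on the $m$-simplex. For $H\in I$ we define a simplicial set $S_H$. Its $m$-simplices are the chain maps
\[
\sigma:C(\Delta^m)\to P^H
\]
such that $\varepsilon\sigma$ is the augmentation of $C(\Delta^m)$. If $H\subset H'$ then $S_{H'}\subset S_H$.

\begin{lemma}\label{lem:connected}
$S_H$ is non-empty and $(n-1)$-connected.
\end{lemma}
\begin{proof}
Taking $H$-invariants is exact. So $\varepsilon$ identifies $H_0(P^H)$ with $\QQ$, and $H_m(P^H)=0$ for $0<m<n$. These are the homotopy groups of the simplicial abelian group associated to $P^H$ by the Dold--Kan correspondence, and $S_H$ is its component over $1\in\QQ$.
\end{proof}

Let $J$ be the following ordinary category. Its objects are the triples $(H,m,\sigma)$ with $H\in I$ and $\sigma$ an $m$-simplex of $S_H$. There are no morphisms $(H,m,\sigma)\to(H',m',\sigma')$ unless $H\subset H'$. In that case they are the order preserving maps $\theta:[m]\to[m']$ with $\sigma=\sigma'\theta_*$. We call such a morphism \emph{vertical} if $H=H'$. Let $\pi:J\to I$ be the projection.

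\begin{lemma}\label{lem:descent}
Let $\Kscr$ be an $\infty$-category with $(n-2)$-truncated mapping spaces, for example a $(2,1)$-category. Then $\pi^*$ is an equivalence from $\Fun(I,\Kscr)$ onto the full subcategory of $\Fun(J,\Kscr)$ consisting of the functors which invert vertical morphisms.
\end{lemma}
\begin{proof}
Let $\Phi:J\to\Kscr$ invert vertical morphisms. The value at $H$ of its right Kan extension $\pi_*\Phi$ is the limit of $\Phi$ over the full subcategory $J_{\ge H}$ of triples $(H',m,\sigma)$ with $H'\supset H$, provided these limits exist. The inclusion of the fibre $J_H=\pi^{-1}(H)$ into $J_{\ge H}$ has the right adjoint $(H',m,\sigma)\mapsto(H,m,\sigma)$. So the limit may be computed over $J_H$.

Now $J_H$ is the category of simplices of $S_H$, so its classifying space is $(n-1)$-connected by Lemma \ref{lem:connected}. The restriction of $\Phi$ to $J_H$ is a map from this space to the maximal subgroupoid of $\Kscr$, which is $(n-1)$-truncated. Hence it is constant, say with value $K$. The limit of this constant diagram is $K$, because the spaces $\Kscr(K',K)$ are $(n-2)$-truncated.

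Thus $\pi_*\Phi$ exists and the counit $\pi^*\pi_*\Phi\to\Phi$ is invertible. For $\Psi:I\to\Kscr$ it follows from the triangle identity that the unit $\Psi\to\pi_*\pi^*\Psi$ becomes invertible after applying $\pi^*$. Since $\pi$ is surjective on objects, the unit is invertible.
\end{proof}

\section{An obstruction against models}
Let $\Lambda$ be the poset
\[
x_0<x_1<\cdots<x_n>y.
\]
Let $\Tscr$ be a triangulated category with an object $w$ and a functor $\Lambda\times BG\to\Tscr$. Here $BG$ is the category with one object and automorphism group $G$. We use the same names for the elements of $\Lambda$ and for their images, and we put $x_{-1}=0$. Consider the following conditions.
\begin{enumerate}
\item[O1] $\Tscr_m(a,b)=0$ for $a,b\in\Lambda$ and $m>0$.
\item[O2] For $0\le j\le n$ there is a distinguished triangle $x_{j-1}\to x_j\to z_j\to\Sigma x_{j-1}$ with $\Tscr_1(x_{j-1},z_j)=0$, and there is an action of $G$ on $z_j$ for which $x_j\to z_j$ is equivariant. For this action $\Tscr_j(w,z_j)$ is a free $\QQ G$-module, and $\Tscr_m(w,z_j)=0$ for $m\ne j$.
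\item[O3] $\Tscr_0(w,y)$ is the trivial module $\QQ$, and $\Tscr_m(w,y)=0$ for $m\neq0$. The map $\Tscr_0(w,y)\to\Tscr_0(w,x_n)$ is bijective.
\end{enumerate}

\begin{proposition}\label{prop:obstruction}
If O1--O3 hold then $\Tscr$ does not have a model.
\end{proposition}
\begin{proof}
Assume $\Tscr=\Ho\Cscr$. By O1 the full subcategory of $\Cscr$ on the objects of $\Lambda$ has discrete mapping spaces, so it is equivalent to its homotopy category. Hence our functor lifts to $\Lambda\times BG\to\Cscr$. Composing with $\map(w,-)$ gives a diagram $M$ of spectra with $G$-action, indexed by $\Lambda$. Put $M(x_{-1})=0$.

Let $z'_j$ be the cofibre of $x_{j-1}\to x_j$ in $\Fun(BG,\Cscr)$. In $\Tscr$ it is isomorphic to $z_j$ under $x_j$. So we obtain a second action of $G$ on $z_j$ for which $x_j\to z_j$ is equivariant. Since $\Tscr(\Sigma x_{j-1},z_j)=0$, an endomorphism of $z_j$ is determined by its composition with $x_j\to z_j$. Therefore the two actions agree. By O2 the cofibre $\map(w,z'_j)$ of $M(x_{j-1})\to M(x_j)$ has a single homotopy group, which is a free $\QQ G$-module $F_j$ in degree $j$.

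It follows from this and from O3 that all spectra $M(a)$ are rational and connective. So we may regard $M$ as a diagram in the derived category $D(\QQ G)$. There $M(x_n)$ is an iterated extension of the objects $\Sigma^jF_j$ with $0\le j\le n$. Consequently
\begin{equation}\label{eq:vanishing}
\Hom_{D(\QQ G)}(M(x_n),\Sigma^{n+1}N)=0
\end{equation}
for every $\QQ G$-module $N$. On the other hand, by O3 we have $M(y)=\QQ$, and the composition
\[
M(y)\to M(x_n)\to H_0(M(x_n))
\]
is an isomorphism. Thus $\QQ$ is a direct summand of $M(x_n)$. Now \eqref{eq:vanishing} gives $\Ext^{n+1}_{\QQ G}(\QQ,N)=0$ for all $N$. This contradicts Lemma \ref{lem:pd}.
\end{proof}

\section{Six functor formalisms without models}\label{sec:nomodel}
\subsection{The glued DG-categories}\label{sec:glued}
Let $\alpha=(H,m,\sigma)$ be an object of $J$. Let $P_{\le j}\subset P$ be the subcomplex of terms of degree at most $j$. We define a diagram $M_\alpha$ of complexes of $\QQ H$-modules, indexed by $\Lambda$, as
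\[
P_{\le0}\hookrightarrow P_{\le1}\hookrightarrow\cdots\hookrightarrow P_{\le n}=P\xleftarrow{\ \sigma\ }C(\Delta^m).
\]
Here $H$ acts trivially on $C(\Delta^m)$. Let $\fa_\alpha$ be the DG-category over $\QQ$ with object set $\Lambda\sqcup\{w\}$ and, for $a,b\in\Lambda$,
\[
\fa_\alpha(a,b)=\begin{cases}\QQ H&\text{if $a\le b$}\\0&\text{otherwise}\end{cases}
\qquad
\fa_\alpha(w,a)=M_\alpha(a),\qquad\fa_\alpha(a,w)=0,\qquad\fa_\alpha(w,w)=\QQ.
\]
Morphisms between objects of $\Lambda$ are composed by multiplication in $\QQ H$. The composition of $\lambda\in\fa_\alpha(a,b)$ with $u\in M_\alpha(a)$ is $\lambda$ times the image of $u$ in $M_\alpha(b)$.

A morphism $\theta:\alpha\to\alpha'$ in $J$ induces a DG-functor $\fa_\alpha\to\fa_{\alpha'}$. It is the identity on objects and on the complexes $P_{\le j}$, the inclusion on $\QQ H$, and $\theta_*$ on $C(\Delta^m)$. In this way $\alpha\mapsto\fa_\alpha$ is a strict functor. Since $\theta_*$ is a quasi-isomorphism, vertical morphisms induce quasi-isomorphisms on all Hom-complexes.

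In $\Perf\fa_\alpha$ let $z_0=x_0$, and for $j\ge1$ let $z_j$ be the standard cone of $1\in\fa_\alpha(x_{j-1},x_j)$. The group $H$ acts on $z_j$ through its action on $x_{j-1}$ and $x_j$. Let $\fb_\alpha$ be the full subcategory of $\Ho\Perf\fa_\alpha$ on the shifts of $w$, $y$, $x_j$ and $z_j$. We regard these objects as formal symbols, so that the object set is independent of $\alpha$. Then $\alpha\mapsto\fb_\alpha$ is a strict functor which sends vertical morphisms to isomorphisms of categories. For $a,b\in\Lambda$ and $r\in\ZZ$ we read off
\begin{equation}\label{eq:homs}
\begin{aligned}
\fb_\alpha(\Sigma^ra,b)&=\QQ H&&\text{if $r=0$ and $a\le b$, and $0$ otherwise,}\\
\fb_\alpha(\Sigma^rx_{j-1},z_j)&=0&&\text{for $j\ge1$,}\\
\fb_\alpha(\Sigma^rw,z_j)&=P_j&&\text{if $r=j$, and $0$ otherwise,}\\
\fb_\alpha(\Sigma^rw,y)&=\QQ&&\text{if $r=0$, and $0$ otherwise,}\\
\fb_\alpha(w,x_n)&=H_0(P)=\QQ.
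\end{aligned}
\end{equation}
Indeed, the second line is the homology of the cone of the identity of $\QQ H$, and the third line is the homology of $P_{\le j}/P_{\le j-1}$. These identifications are compatible with the action of $H$ and with the morphisms in $J$. Since $\varepsilon\sigma$ is the augmentation, $1\in\fb_\alpha(y,x_n)$ induces the identity $\fb_\alpha(w,y)\to\fb_\alpha(w,x_n)$.

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proofA}
\emph{Step 1: the formalism.} For $\alpha\in J$ put
\[
\TT_\alpha(X)=\Ho\bigl(\DM_c(X)\otimes\Cscr(\fa_\alpha)\bigr).
\]
By Proposition \ref{prop:coefficients} and Lemma \ref{lem:rigid} this is a $\QQ$-linear six functor formalism with Verdier duality. Moreover $\alpha\mapsto\TT_\alpha$ is a functor from $J$ to the $(2,1)$-category of six functor formalisms and morphisms commuting with the operations. It inverts vertical morphisms, again by Lemma \ref{lem:rigid}. By Lemma \ref{lem:descent} it comes from a pseudofunctor $H\mapsto\TT_H$ on $I$. We define
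\[
\TT=\colim_{H\in I}\TT_H.
\]
By Proposition \ref{prop:colimit} this is a $\QQ$-linear six functor formalism with Verdier duality.

The unit functors $\Perf\QQ\to\Cscr(\fa_\alpha)$ induce morphisms $\Ho\DM_c\to\TT_\alpha$ which are natural in $\alpha$ and commute with the operations. They are fully faithful by \eqref{eq:kunneth} and Lemma \ref{lem:rigid}. By Lemma \ref{lem:descent} they descend to $I$. In the colimit we obtain a fully faithful morphism $\Ho\DM_c\to\TT$ which commutes with the operations.

\medskip

\emph{Step 2: the obstruction.} Let $X$ be non-empty and let $i:x\to X$ be a closed point. By \eqref{eq:kunneth}, \eqref{eq:unit} and Lemma \ref{lem:rigid}, the exact functors
\[
\Perf\fa_\alpha\to\Cscr(\fa_\alpha)\xrightarrow{\one\boxtimes-}\DM_c(x)\otimes\Cscr(\fa_\alpha)
\]
are fully faithful, and they are natural in $\alpha$. They restrict to a pseudonatural transformation $\fb_\alpha\to\TT_\alpha(x)$. By Lemma \ref{lem:descent} the categories $\fb_\alpha$ descend to a strict functor $H\mapsto\fb_H$ on $I$, and the transformation descends as well. Put $\fb=\colim_H\fb_H$. We obtain fully faithful functors
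\begin{equation}\label{eq:embedding}
\fb\to\TT(x)\xrightarrow{i_*}\TT(X).
\end{equation}
For each $\alpha$ the composition $\fb_\alpha\to\fb\to\TT(X)$ is isomorphic to the restriction of an exact functor on $\Ho\Perf\fa_\alpha$. So \eqref{eq:embedding} sends shifts of objects to shifts, and it sends $x_{j-1}\to x_j\to z_j$ to the first two maps of a distinguished triangle.

The Hom-groups in $\fb$ are given by \eqref{eq:homs} with $H$ replaced by $G$. Define $\Lambda\times BG\to\fb$ by sending the morphism $(a\le b,g)$ to $g\in\QQ G=\fb(a,b)$, and compose with \eqref{eq:embedding}. The first line of \eqref{eq:homs} gives O1. The actions of the finite subgroups on $z_j$ combine to an action of $G$, which induces the given action on the free module $P_j$. So the second and third lines give O2. The last two lines and the sentence at the end of \S\ref{sec:glued} give O3. By Proposition \ref{prop:obstruction}, $\TT(X)$ does not have a model.\qed

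\begin{remark}
Taking $n$ large gives more structure. Lemma \ref{lem:descent} also applies to the homotopy $(n-2)$-categories of $\DM_c(X)\otimes\Cscr(\fa_\alpha)$. So $\TT$ lifts to a functor with values in symmetric monoidal $(n-2,1)$-categories, and this lift is a filtered colimit of truncations of symmetric monoidal models.
\end{remark}

\section{Six functor formalisms without symmetric monoidal models}
The example in Theorem \ref{thm:B} rests on two known facts: Moore spectra can be $E_n$-rings \cite{Bu}, and they cannot be $E_\infty$-rings. The second fact does not suffice by itself, since a symmetric monoidal model need not refine the model we start from. So we first show that a formalism remembers the cohomology theory defined by the endomorphism spectrum of its unit.

\subsection{Simplicial complexes}
Let $K$ be a finite simplicial complex with vertex set $V$. For a simplex $s$ of $K$ let $X_s\subset\Aff^V$ be the affine subspace defined by $\sum_vt_v=1$ and $t_v=0$ for $v\notin s$. Let $X_K$ be the reduced union of the $X_s$. Simplicial maps extend linearly to morphisms between these schemes. The next lemma is a version of a computation which is familiar from homotopy $K$-theory \cite{We}.

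\begin{lemma}\label{lem:simplicial}
Let $\Dscr$ be a model of a six functor formalism $\TT$, and let $E=\map(\one,\one)$ in $\Dscr(\Spec F)$. There are isomorphisms
\[
\TT(X_K)(\one,\Sigma^m\one)\cong E^m(|K|)
\]
which are natural for simplicial maps.
\end{lemma}
\begin{proof}
Let $\one\in\Dscr(X)$ be the pullback of $\one\in\Dscr(\Spec F)$ and let $\Gamma(X)$ be its endomorphism spectrum. This is a contravariant functor of $X$. Taking limits over the poset of non-empty simplices of $K$ gives natural maps
\[
\Gamma(X_K)\to\lim_s\Gamma(X_s)\leftarrow\lim_sE=E^{|K|}.
\]
The second map is an equivalence by F4. The first one is an equivalence if $K$ is empty or a full simplex. Any other $K$ is a union $K'\cup K''$ of proper subcomplexes, and the middle term turns such a union into a pullback square. By induction it suffices to prove the same for $\Gamma(X_K)$.

Put $X=X_K$. Let $i'$, $i''$ and $i$ be the inclusions of $X_{K'}$, $X_{K''}$ and $Z=X_{K'\cap K''}$ into $X$. Let $N\in\Dscr(X)$ be the total fibre of the square of restriction maps with vertices $\one$, $i'_*\one$, $i''_*\one$, $i_*\one$. We claim that $N=0$. Applying $\map(\one,-)$ then finishes the proof.

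By F2 and adjunction, direct images commute with restriction to open subschemes. On $U''=X\setminus X_{K''}$ the objects $i''_*\one$ and $i_*\one$ therefore vanish, and $\one\to i'_*\one$ is invertible. So $N$ vanishes on $U''$, and likewise on $U'=X\setminus X_{K'}$. As $X\setminus Z=U'\sqcup U''$, axiom F3 shows that $N$ vanishes on $X\setminus Z$. Since $i'_*$, $i''_*$ and $i_*$ are fully faithful, all maps in the square become invertible on $Z$. Hence $i^*N=0$, and $N=0$ by F3.
\end{proof}

\subsection{The Adams map}
Fix an odd prime $p$, and let $K(m)$ be the Morava $K$-theories at $p$, with $K(0)=H\QQ$ and $K(\infty)=H\FF_p$. Let $Y$ be a mod $p$ Moore space of large dimension. There is a map $v:\Sigma^{2p-2}Y\to Y$ which induces an isomorphism on $K(1)$-homology \cite{Ad}. We say that a spectrum $E$ \emph{kills $v$} if some iterate $v^r:\Sigma^{r(2p-2)}Y\to Y$ induces zero on reduced $E$-cohomology in all degrees.

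\begin{lemma}\label{lem:adams}
\begin{enumerate}
\item If $E$ kills $v$ then $K(1)\otimes E=0$.
\item If $E$ is an $E_\infty$-ring and $p$ is nilpotent in $\pi_0E$ then $E$ kills $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify $Y$ with its suspension spectrum and write $Y^\vee$ for its dual.

(1) The reduced $E$-cohomology of $Y$ is $\pi_*(E\otimes Y^\vee)$. So the mapping telescope of $v^\vee$ on $E\otimes Y^\vee$ is zero. After tensoring with $K(1)$ this telescope becomes $K(1)\otimes E\otimes Y^\vee$. Since $K(1)\otimes Y^\vee\neq0$, the K\"unneth formula gives $K(1)\otimes E=0$.

(2) By a theorem of Mathew, Naumann and Noel \cite{MNN}, a rationally trivial $E_\infty$-ring is $K(m)$-acyclic for all $m<\infty$. See also \cite{Ha}. Consider $v$ as an element in the homotopy of the $p$-local ring spectrum $E\otimes Y\otimes Y^\vee$. Its image in $K(m)$-homology is zero for $m<\infty$ by the theorem just quoted. It is also zero for $m=\infty$, since $v$ is zero on mod $p$ homology for degree reasons. By the nilpotence theorem \cite[Theorem 3]{HS}, an element in the homotopy of a $p$-local ring spectrum is nilpotent if its image in $K(m)$-homology is nilpotent for all $0\le m\le\infty$. So $E\otimes v^r$ is zero as a map of $E$-modules for some $r$. Hence $E$ kills $v$.
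\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:proofB}
Burklund \cite{Bu} has shown that for odd $p$ the spectrum $\Sph/p^{m+1}$ admits the structure of an $E_m$-ring. So we may fix an $E_{n+1}$-structure on $R=\Sph/p^{n+2}$. Then the presentable stable $\infty$-category $\Mod R$ of left modules is $E_n$-monoidal \cite[\S4.8.5, \S5.1.2]{HA}. Using the tensor product of presentable $\infty$-categories we put
\[
\Escr(X)=\SH(X)\otimes\Mod R,\qquad\TT=\Ho\Escr.
\]
Thus $\Escr(X)$ is the $\infty$-category of $R$-modules in $\SH(X)$. It is compactly generated by the free modules on compact objects. The functor $\Escr$ takes values in $E_n$-monoidal $\infty$-categories. Since $n\ge3$, $\TT$ takes values in tensor triangulated categories.

The functors $f^*$, $f_\sharp$ and $f_*$ on $\SH$ preserve colimits, so they induce colimit preserving functors on $\Escr$ with the same adjunctions. The functors $f^!$ and $\iHom$ exist by the adjoint functor theorem. The remaining axioms are checked on free modules, as in the proof of Proposition \ref{prop:coefficients}. So $\TT$ is a six functor formalism and $\Escr$ is an $E_n$-monoidal model.

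Let $A$ be the endomorphism spectrum of the unit in $\SH(\Spec F)$. The endomorphism spectrum of the unit in $\Escr(\Spec F)$ is $A\otimes R$. We claim that it does not kill $v$. Algebraic $K$-theory is represented by a ring in $\SH(\Spec F)$ \cite[\S13.1]{CD}, so the unit of the ring spectrum $K(\bar F)$ factors as
\[
\Sph\to A\to K(F)\to K(\bar F).
\]
By Suslin \cite{Su1,Su2} the $p$-completion of $K(\bar F)$ is that of connective complex $K$-theory. Hence $K(1)\otimes K(\bar F)$ is a non-zero ring, and so $K(1)\otimes A\ne0$. Since also $K(1)\otimes R\neq0$, we get $K(1)\otimes A\otimes R\ne0$. The claim follows from Lemma \ref{lem:adams}(1).

Now assume that $\Dscr$ is a symmetric monoidal model of $\TT$. The endomorphism spectrum $E$ of the unit in $\Dscr(\Spec F)$ is an $E_\infty$-ring. The ring $\pi_0E=\TT(\Spec F)(\one,\one)$ receives a ring map from $\pi_0R=\ZZ/p^{n+2}$. So $E$ kills $v$ by Lemma \ref{lem:adams}(2). Each $v^r$ is homotopic to a simplicial map between finite simplicial complexes. Applying Lemma \ref{lem:simplicial} to both $\Dscr$ and $\Escr$, we conclude that $A\otimes R$ kills $v$ as well. This contradicts the claim.\qed

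\subsection{Non-uniqueness}
\begin{proposition}\label{prop:C}
For $F=\CC$ and any prime $p$ there is an $\FF_p$-linear six functor formalism with two symmetric monoidal models whose values on the point are inequivalent as symmetric monoidal $\infty$-categories.
\end{proposition}
\begin{proof}
Let $R$ be the $E_\infty$-algebra of $\FF_p$-cochains on the $4$-sphere, and let $R'$ be the trivial square zero extension $\FF_p\oplus\Sigma^{-4}\FF_p$. Heuts and Land \cite{HL} have shown that the cochains on the $m$-sphere are formal as an $E_m$-algebra. So $R\simeq R'$ as $E_4$-algebras over $\FF_p$. Hence $\Perf R\simeq\Perf R'$ as $E_3$-monoidal $\FF_p$-linear categories.

Let $\Dscr$ be the model in \S\ref{sec:examples}(3). By Proposition \ref{prop:coefficients}, $\Dscr\otimes\Perf R$ and $\Dscr\otimes\Perf R'$ are symmetric monoidal models of six functor formalisms. They are equivalent as functors to $E_3$-monoidal $\infty$-categories, so the two formalisms are equivalent.

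A symmetric monoidal equivalence between the values on the point would give an equivalence of $E_\infty$-rings $R\simeq R'$. It would be $\FF_p$-linear, since $\FF_p$ is the connective cover of both rings. This is impossible: the Steenrod operation $P^0$ (or $\mathrm{Sq}^0$) is the identity on $H^4(R)$ and zero on $H^4(R')$.
\end{proof}

\end{document}
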